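\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\non}{\nonumber}
\newcommand{\h}{\mathfrak h}
\def\bL{{\mathbb L}} \def\bR{{\mathbb R}} \def\bQ{{\mathbb Q}}
\def\bG{{\mathbb G}} \def\bE{{\mathbb E}} \def\bF{{\mathbb F}}
\def\bH{{\mathbb H}} \def\bC{{\mathbb C}} \def\bY{{\mathbb Y}}
\def\bT{{\mathbb T}} \def\bJ{{\mathbb J}}

\title{Yangian symmetry and boundary multiplets\\ in AdS/CFT bound state reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider boundaries that have the Yangian symmetry of the $Y=0$ maximal
giant graviton brane and carry an arbitrary finite-dimensional irreducible
$su(1|2)$ multiplet. We show that a boundary $S$-matrix exists for exactly
three families of such boundaries. For each of them we determine the boundary
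$S$-matrix of every $l$-particle bound state in closed form, and we prove the
boundary Yang-Baxter equation for all pairs of bound states. One family is a
tower of short multiplets that begins with the $Y=0$ brane. Another has a
continuous parameter that connects the $Y=0$ and $Z=0$ branes.
\end{abstract}

\section{Introduction}

Yangian symmetry \cite{Be2} determines the AdS/CFT bulk $S$-matrices
\cite{Be1,AFZ} of all magnon bound states \cite{AF,dL,AdLT}.\footnote{We treat
one copy of $su(2|2)$ and leave overall scalar factors aside.} Ahn and
Nepomechie \cite{AN} found that part of this symmetry survives on the $Y=0$
giant graviton brane \cite{HM}, whose ordinary symmetry is $su(1|2)$. They
used it to obtain the boundary $S$-matrix for two-particle bound states, and
checked the boundary Yang-Baxter equation (BYBE) by computer. MacKay and
Regelskis \cite{MR} identified the symmetry as a twisted Yangian of the type
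studied in \cite{DMS}. Palla \cite{Pa} then gave the matrix for all bound
state numbers $l$, and the case $l=2$ was later recovered by fusion
\cite{NP}. In all these works, as in the recent classical analysis
\cite{BL}, the boundary is a singlet.

Less is known when the boundary has degrees of freedom. The $Z=0$ brane
\cite{HM} has them, but it preserves all of $su(2|2)$ and is governed by a
different twisted Yangian \cite{MR2,dLR}. For $su(1|2)$, the closest work we
know is that of Correa, Ferro, Giraldo-Rivera and Ivanovich \cite{CFGI}. They
put a fundamental $su(2|2)$ multiplet on the boundary and determined the
reflection of a fundamental magnon. Their solution equals the singlet
solution dressed by one bulk magnon.

In this paper we solve the problem for every $l$ and every finite-dimensional
irreducible $su(1|2)$ boundary multiplet. Label the multiplet by its highest
spin $n/2$, and by the values $\lambda$ and $h$ of $\bL_1^{\ 1}$ and $\bH$ on
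the states of that spin. We prove that a Yangian-invariant boundary
$S$-matrix exists in precisely the following cases:
\begin{equation}\label{list}
\begin{array}{lll}
\mbox{I.} & \mbox{short, of dimension } 2n+1: & \lambda=\pm n/2\,,\quad h=0\,;\\[2pt]
\mbox{II.} & \mbox{long, of dimension } 4n: & \lambda=0\,;\\[2pt]
\mbox{III.} & \mbox{long, of dimension } 4n: &
h=\pm\sqrt{n^2+g^2}\pm\sqrt{4\lambda^2+g^2}\,.
\end{array}
\end{equation}
Here $g>0$ is the coupling, and the two signs in III are independent. In each
case the matrix is unique up to a scalar factor, is given for all $l$ by
(\ref{fj}) and (\ref{main}), and satisfies the BYBE.

The matrices of \cite{AN,Pa} are the case $n=0$ of family I, and that of
\cite{CFGI} is the case $n=l=1$ of family II. To our knowledge the
classification, family III and the members $n\ge1$ of family I are new. For
$n=1$, family III is an integrable deformation of the $Z=0$ boundary
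$S$-matrix, and at a special value of its parameter it contains the $Y=0$ one.

We proceed as follows. In Section \ref{sec:sym} we review the bulk symmetries
and formulate the boundary problem. In Section \ref{sec:fund} we show, using
only the fundamental representation, that (\ref{list}) is necessary. In
Section \ref{sec:bound} we show that it is sufficient for all bound states,
compute the boundary $S$-matrices and prove the BYBE. Section
\ref{sec:disc} contains a short discussion, and two calculations are given in
the Appendix.

\section{Symmetries}\label{sec:sym}

\subsection{Bulk scattering}

We use the conventions of \cite{AN} for centrally extended $su(2|2)$. Greek
indices take the values $3,4$, and we abbreviate
\begin{gather*}
\bL=\bL_1^{\ 1}\,,\quad \bE=\bL_1^{\ 2}\,,\quad \bF=\bL_2^{\ 1}\,,\quad
\bY=\bL+\tfrac12\bH\,,\\
\bQ_\alpha=\bQ_\alpha^{\ 1}\,,\quad \bar\bQ_\alpha=\bQ_\alpha^{\ 2}\,,\quad
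\bG^\alpha=\bQ_1^{\dagger\alpha}\,,\quad \bar\bG^\alpha=\bQ_2^{\dagger\alpha}\,.
\end{gather*}
The $Y=0$ brane preserves the subalgebra $\h=su(1|2)\oplus u(1)$ spanned by
$\bL,\bH,\bR_\alpha^{\ \beta},\bQ_\alpha,\bG^\alpha$. The $\bQ_\alpha$ lower
$\bL$ by $\frac12$ and anticommute among themselves. The $\bG^\alpha$ raise
$\bL$ by $\frac12$ and anticommute among themselves. Moreover,
\begin{equation}\label{alg}
\{\bQ_\alpha,\bG^\beta\}=\bR_\alpha^{\ \beta}+\delta_\alpha^\beta\,\bY\,,\quad
[\bQ_\alpha,\bE]=\bar\bQ_\alpha\,,\quad [\bF,\bG^\alpha]=\bar\bG^\alpha\,,\quad
\{\bG^\alpha,\bar\bG^\beta\}=\epsilon^{\alpha\beta}\bC^\dagger\,.
\end{equation}

The $l$-particle bound states form the irreducible representation $V_l$ on
polynomials of degree $l$ in bosonic $w_1,w_2$ and fermionic
$\theta_3,\theta_4$ \cite{AF}. The two $su(2)$'s rotate the $w$'s and the
$\theta$'s, with $\bE=w_1\partial_2$, $\bF=w_2\partial_1$,
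$\bR_3^{\ 4}=\theta_3\partial_4$, and
\begin{align}
\bQ_3&=a\,\theta_3\partial_1+b\,w_2\partial_4\,,&
\bG^3&=d\,w_1\partial_3+c\,\theta_4\partial_2\,,\non\\
\bQ_4&=a\,\theta_4\partial_1-b\,w_2\partial_3\,,&
\bG^4&=d\,w_1\partial_4-c\,\theta_3\partial_2\,.\label{rep}
\end{align}
We use the basis
\begin{gather}
|j\rangle_1=w_1^{l-j}w_2^{j}\quad(0\le j\le l)\,,\qquad
|j\rangle_2=w_1^{l-1-j}w_2^{j-1}\theta_3\theta_4\quad(0<j<l)\,,\non\\
|j\rangle_\alpha=w_1^{l-1-j}w_2^{j}\,\theta_\alpha\quad(0\le j<l)\,.
\end{gather}
For momentum $p$, put $U=e^{ip/2}$ and $H_l=\sqrt{l^2+4g^2\sin^2(p/2)}$. Then
\begin{equation}
x^\pm=\frac{U^{\pm1}(l+H_l)}{2g\sin(p/2)}\,,\quad
a=Ud=e^{ip/4}\sqrt{\frac{l+H_l}{2l}}\,,\quad
b=-\frac{d}{x^-}\,,\quad c=-\frac{a}{x^+}\,,
\end{equation}
so that $ad-bc=1$ and $x^\pm(-p)=-x^\mp(p)$. The Yangian generators act on
$V_l$ as $\hat\bJ=v\,\bJ$. With
\[
\kappa=ig/2\,,
\]
the parameter $v$ and the central charges are given by
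\begin{gather}
v\pm\frac l2=-\kappa\Big(x^\pm+\frac1{x^\pm}\Big)\,,\qquad
H_l=l(ad+bc)=-\kappa\Big(x^+-\frac1{x^+}-x^-+\frac1{x^-}\Big)\,,\non\\
\bC=l\,ab=\kappa(U^2-1)\,,\qquad \bC^\dagger=l\,cd=\kappa(1-U^{-2})\,.\label{kin}
\end{gather}
Complex momenta are allowed: any finite nonzero $x^\pm$ that are compatible
with the first relation define a point of the rapidity torus.

On two particles with momenta $p,q$, the generators act as sums of
one-particle generators, after $a,b$ of the first particle are multiplied by
$e^{iq/2}$ and its $c,d$ by $e^{-iq/2}$. The Yangian acts through the coproduct
\begin{equation}
\Delta\hat\bF=\hat\bF\otimes1+1\otimes\hat\bF+\bF\otimes\bL-\bL\otimes\bF
-\tfrac12\bar\bG^\alpha\otimes\bQ_\alpha-\tfrac12\bQ_\alpha\otimes\bar\bG^\alpha
\end{equation}
and its counterpart for $\hat\bE$, obtained by $1\leftrightarrow2$. All tensor
products are graded. We need one result on bulk scattering
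\cite{Be2,dL,AdLT}: {\it for all $l,m$ there is a nonzero even map
$\check S^{lm}(p,q):V_l\otimes V_m\to V_m\otimes V_l$, meromorphic on the
product of the rapidity tori, that intertwines these actions of $su(2|2)$,
$\hat\bE$ and $\hat\bF$.} Its matrix elements will not be needed.

\subsection{Boundary scattering}

The twisted Yangian of the $Y=0$ brane is generated by $\h$ and the two charges
\cite{AN,MR}
\begin{equation}\label{twisted}
\tilde\bF=\hat\bF+\bF\bL-\tfrac12\bar\bG^\alpha\bQ_\alpha\,,\qquad
\tilde\bE=\hat\bE-\bE\bL-\tfrac12\bar\bQ_\alpha\bG^\alpha\,.
\end{equation}
The first is the charge $\tilde\bQ$ of \cite{AN}. On the boundary states we
assume only that these charges transform under $\h$ like $\bF$ and $\bE$.
Thus a {\it boundary} is a finite-dimensional graded $\h$-module $W$, with
diagonalizable Cartan generators, together with even operators
$\tilde\bF,\tilde\bE$ that commute with $\bR_\alpha^{\ \beta}$ and $\bH$ and obey
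\begin{equation}\label{cov}
[\bL,\tilde\bF]=-\tilde\bF\,,\quad [\bL,\tilde\bE]=\tilde\bE\,,\quad
[\bQ_\alpha,\tilde\bF]=0=[\bG^\alpha,\tilde\bE]\,.
\end{equation}
Commutators with $\h$ then produce twisted partners of
$\bar\bG^\alpha,\bar\bQ_\alpha,\bC^\dagger,\bC$. We shall use
\begin{equation}
\bT_-=[\tilde\bF,\bG^4]\,,\quad \bT_+=[\bQ_3,\tilde\bE]\,,\quad
\tilde\bC^\dagger=\{\bG^3,\bT_-\}\,,\quad \tilde\bC=-\{\bQ_4,\bT_+\}\,.
\end{equation}
The last two commute with $\h$. The $\bT_\pm$ anticommute with $\bQ_3$ and
$\bG^4$. They raise $\bR_3^{\ 3}$ by $\frac12$, and none of the other six
twisted charges raises it.

A particle placed in front of $W$ gives a new boundary, which we call
$V_l(p)W$. Its space is $V_l\otimes W$. The bosonic generators of $\h$ are
additive, and the other charges act as
\begin{align}
\bQ_\alpha&\to U^{-1}(\bQ_\alpha\otimes1+1\otimes\bQ_\alpha)\,,\qquad
\bG^\alpha\to U(\bG^\alpha\otimes1+1\otimes\bG^\alpha)\,,\non\\
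\tilde\bF&\to\tilde\bF\otimes1+1\otimes\tilde\bF+2\,\bF\otimes\bL
-\bar\bG^\alpha\otimes\bQ_\alpha\,,\non\\
\tilde\bE&\to\tilde\bE\otimes1+1\otimes\tilde\bE-2\,\bE\otimes\bL
-\bar\bQ_\alpha\otimes\bG^\alpha\,.\label{prod}
\end{align}
This is the action on Zamolodchikov-Faddeev operators used in \cite{AN},
written as a coproduct. Since it is inherited from the bulk coproduct,
$\check S^{lm}(p,q)$ intertwines $V_l(p)V_m(q)W$ with $V_m(q)V_l(p)W$.

A boundary $S$-matrix is a nonzero even map
\begin{equation}
R^l(p):\ V_l(p)W\to V_l(-p)W
\end{equation}
that intertwines $\h$, $\tilde\bF$ and $\tilde\bE$ for generic $p$. These
conditions are linear, with meromorphic coefficients, so we may take $R^l$ to
be meromorphic near $p=0$.

The limit $p\to0$ gives useful information. There $a,d,U\to1$ and $b,c\to0$,
while $v\simeq-il/p$. Let $R_0$ be the leading Laurent coefficient of a
nonzero intertwiner $V_l(p)W\to V_l(-p)W'$, for any two boundaries $W,W'$.
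Dividing the conditions for $\tilde\bF,\tilde\bE$ by $v$, we see that $R_0$
anticommutes with $\bF\otimes1$ and $\bE\otimes1$. Let $\Sigma$ be the map
$w_2\to-w_2$. Then $(\Sigma\otimes1)R_0$ commutes with these two operators and
with $\h$. Their repeated commutators give all of $su(2|2)$ acting on $V_l$
alone. By Schur's lemma,
\begin{equation}\label{lead}
R_0=\Sigma\otimes\phi\,,\qquad \phi:W\to W'\ \mbox{ a nonzero $\h$-map}\,.
\end{equation}

Suppose that $W'=W$ has only scalar $\h$-endomorphisms. Then (\ref{lead})
shows that {\it $R^l$, if it exists, is invertible and unique up to a scalar
factor.} Indeed, two independent solutions could be combined into a nonzero
one with a vanishing diagonal entry, contrary to (\ref{lead}).

\subsection{Boundary multiplets}\label{sec:mult}

Let $W$ be irreducible under $\h$. We recall the representation theory of
$su(1|2)$ \cite{SNR,Kac}. We call a state {\it highest} if $\bQ_3$ and
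$\bG^4$, and hence $\bR_3^{\ 4}$, annihilate it. Up to scale, $W$ has one
highest state $\Omega$, on which
$(\bR_3^{\ 3},\bL,\bH)=(\frac n2,\lambda,h)$. Put
\begin{equation}
y=\lambda+\frac h2\,,\qquad \sigma_\pm=\frac n2\mp y\,,\qquad
\rho_\pm=\sigma_\pm\pm h=\sigma_\mp\mp2\lambda\,.
\end{equation}
There are two kinds of multiplets.
\begin{itemize}
\item {\it Long}: $n\ge1$ and $\sigma_+\sigma_-\ne0$. There is a spin
$\frac{n-1}2$ at each of $\bL=\lambda\pm\frac12$, and the spins of
$\frac{n-1}2\otimes\frac12$ at $\bL=\lambda$. A long composition factor of any
boundary splits off as a direct summand under $\h$.
\item {\it Short}: $n\ge0$ and $\sigma_\pm=0$ for one choice of sign. There is
a spin $\frac n2$ at $\bL=\lambda$ and, if $n\ge1$, a spin $\frac{n-1}2$ at
$\bL=\lambda\pm\frac12$.
\end{itemize}
For $n\ge1$ the Kac module $K(n,\lambda,h)$ is freely generated by the
$\bQ_\alpha$ from a spin $\frac{n-1}2$ at $\bL=\lambda+\frac12$ that is
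annihilated by the $\bG^\alpha$. Its matrices are polynomial in $\lambda,h$,
and its endomorphisms are scalars. It is the long multiplet if
$\sigma_+\sigma_-\ne0$. Otherwise it has two composition factors, which are
short multiplets with labels $n$ and $n-1$.

On a short multiplet the values of $\bL$ differ by at most $\frac12$, so
$\tilde\bF=\tilde\bE=0$. On a long one, (\ref{cov}) and $su(2)$ invariance
force $\tilde\bF=\mu_-\bQ_3\bQ_4$ and $\tilde\bE=\mu_+\bG^4\bG^3$ for some
numbers $\mu_\pm$. We set $\mu_\pm=0$ in the short case. In the Appendix we
show that, on $V_l(p)W$,
\begin{align}
\tilde\bC^\dagger&=\kappa(H_l+h)-U^{2}(\mu_-\sigma_+\sigma_-+\kappa h)\,,\non\\
\tilde\bC&=\kappa(H_l+h)-U^{-2}(\mu_+\sigma_+\sigma_-+\kappa h)\,.\label{central}
\end{align}
If $R^l$ exists, these numbers are even in $p$. Hence
\begin{equation}\label{mu}
\tilde\bF=\mu\,\bQ_3\bQ_4\,,\qquad \tilde\bE=\mu\,\bG^4\bG^3\,,\qquad
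\mu\,\sigma_+\sigma_-=-\kappa h\,.
\end{equation}
A short multiplet must therefore have $h=0$, which is family I. On a long
multiplet the twisted charges are completely fixed. We assume (\ref{mu})
from now on.

We next reduce the problem to an operator on $V_l$. For
$\psi\in V_l\otimes W$, let $\pi\psi\in V_l$ be the coefficient of $\Omega$ in
a weight basis of $W$. The map $\pi$ is injective on highest states. Indeed,
the part of a highest $\psi$ with the largest $\bR_3^{\ 3}$ in $W$ is
annihilated by $1\otimes\bQ_3$ and $1\otimes\bG^4$, so it lies in
$V_l\otimes\Omega$.

For generic $p$, $V_l(p)W$ is a direct sum of long multiplets, because $\bY$
contains the nonconstant term $H_l/2$. Counting weights then gives the image
of the highest states under $\pi$. For long $W$ it is $V_l$ if $n\ge2$, and
$V_l$ without the $|j\rangle_4$ if $n=1$. For the singlet it is spanned by the
$|j\rangle_3$. For the other short multiplets it has dimension $2l$. It is
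$\ker\bG^4$ if $\sigma_+=0$, since then $\pi(1\otimes\bG^4)=0$, and similarly
it is $\ker\bQ_3$ if $\sigma_-=0$.

An $\h$-map is determined by its action on highest states. Thus $R^l(p)$ is
equivalent to the operator $r(p)$ defined on this image by
\begin{equation}\label{reduced}
\pi\,R^l(p)\,\psi=r(p)\,\pi\psi\qquad(\psi\mbox{ highest})\,.
\end{equation}
The charges $\bT_\pm$ preserve highest states, and they act on them in a
simple way. We show in the Appendix that, for any momentum,
$\pi\,\bT_\pm\psi=t_\pm\,\pi\psi$ with
\begin{equation}\label{tpm}
t_-=\kappa\,(A_-\,\theta_3\partial_1-B_-\,w_2\partial_4)\,,\qquad
t_+=-\kappa\,(A_+\,\theta_3\partial_2+B_+\,w_1\partial_4)\,,
\end{equation}
where
\begin{align}
A_-&=U a\,P_-(1/x^+)\,,& B_-&=U d\,P_-(x^-)/x^-\,,\non\\
A_+&=U^{-1}a\,P_+(x^+)/x^+\,,& B_+&=U^{-1}d\,P_+(1/x^-)\,.\label{AB}
\end{align}
The boundary enters only through the two quadratic polynomials
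\begin{equation}\label{P}
P_\pm(x)=x^2-\frac{\rho_\pm}{\kappa}\,x+1\mp\frac{\mu\,\sigma_\mp}{\kappa}\,.
\end{equation}

\section{Fundamental representation}\label{sec:fund}

Let $W$ be long, and suppose that $R^1$ exists. Conservation of $\bL$ and
$\bR_3^{\ 3}$ makes $r$ diagonal in the basis $w_1,w_2,\theta_3,\theta_4$ (the
last is absent for $n=1$). Its eigenvalues $r_i$ are nonzero, and we set
$r_3=1$. Invariance under $\bT_\pm$ gives
\begin{equation}\label{r12}
r_1=\frac{A_-(p)}{A_-(-p)}\,,\qquad r_2=\frac{A_+(p)}{A_+(-p)}\,.
\end{equation}

The charge $\tilde\bF$ gives a further relation between $r_1$ and $r_2$. Let
$\psi_1,\psi_2$ be the highest states with $\pi\psi_i=w_i$. By its weight,
$\psi_1=w_1\otimes\Omega+\theta_3\otimes\Omega'$, and $\bQ_3\psi_1=0$ requires
$\bQ_3\Omega'=a\,\Omega$. From (\ref{prod}),
\[
\pi\,\tilde\bF\psi_1=\big[(v+\tfrac12-ad)+2\lambda+ad\big]w_2
=(v+\tfrac12+2\lambda)\,w_2\,.
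\]
By (\ref{tminus}),
$\bT_-\psi_1=U[(v+\frac12+\rho_-)c+\mu\sigma_+a]\,\theta_3\otimes\Omega$, and
$\{\bQ_4,\bG^4\}=bc-\sigma_+$ on this state. Since
$\bG^4\tilde\bF\psi_1=-\bT_-\psi_1$, the following combination is again
highest:
\begin{equation}\label{nu}
(bc-\sigma_+)\,\tilde\bF\psi_1+\bQ_4\bT_-\psi_1=-\sigma_+\,\nu(p)\,\psi_2\,,\qquad
\nu=v+\tfrac12+bc+2\lambda+\mu\,ab\,.
\end{equation}
We found the coefficient by applying $\pi$, using $\bQ_4\theta_3=-b\,w_2$ and
$\rho_-=\sigma_++2\lambda$. Now $bc$ is even in $p$, so acting with $R^1$ on
(\ref{nu}) gives $r_2\,\nu(p)=r_1\,\nu(-p)$. In view of (\ref{r12}),
\begin{equation}\label{even}
\nu(p)\,A_+(p)\,A_-(-p)\quad\mbox{must be even in } p\,.
\end{equation}

To solve this condition put $x=x^+$ and $z=-x^-$, which are exchanged by
$p\to-p$. Also put
\begin{equation}\label{xi}
s_\pm=-\frac{\sigma_\pm}{\kappa}\,,\qquad
\xi=\frac{2\lambda}{\kappa}=s_+-s_-+\mu\,s_+s_-\,,
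\end{equation}
where the last equality is (\ref{mu}). Up to a nonzero even factor, the
expression in (\ref{even}) is
\[
\Gamma(x,z)=\big[1-xz+\xi z-\mu(x+z)\big]\,P_+(x)\,z^2P_-(1/z)\,.
\]
Its antisymmetric part factorizes (see the Appendix):
\begin{equation}\label{factor}
\Gamma(x,z)-\Gamma(z,x)=\xi\,(\mu^2-\xi\mu+1)\,(z-x)(x+z+s_-)(x+z+s_+xz)\,.
\end{equation}
None of the last three factors vanishes identically, since $z-x$, $x+z$ and
$1/x+1/z$ are nonconstant functions of $p$. So either $\xi=0$, which is
family II, or $\mu^2-\xi\mu+1=0$.

In the second case write $\mu=1/\zeta$, so that $\xi=\zeta+1/\zeta$. If we
set $s_-=x_B-\zeta$ and $s_+=x_B'+\zeta$, then (\ref{xi}) becomes
$x_Bx_B'=1$. Using $\sigma_++\sigma_-=n$, we arrive at
\begin{equation}\label{III}
x_B+\frac1{x_B}=\frac{2in}{g}\,,\qquad
2\lambda=\kappa\Big(\zeta+\frac1\zeta\Big)\,,\qquad
h=-\kappa\Big(x_B-\frac1{x_B}-\zeta+\frac1\zeta\Big)\,.
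\end{equation}
This is a parametrization of family III. The multiplet is long unless
$\zeta=x_B$ or $\zeta=-1/x_B$, and its polynomials are
\begin{equation}\label{PIII}
P_+(x)=(x+x_B)(x+1/\zeta)\,,\qquad P_-(x)=(x+1/x_B)(x-1/\zeta)\,.
\end{equation}
We conclude that the fundamental magnon can be reflected only by the
multiplets (\ref{list}).

As a representation of $su(1|2)$, $W$ depends only on $n$ and $y$. Shifting
$\lambda$ at fixed $y$ adds a multiple of the bulk generator $\bF$ to
$\tilde\bF$, and the opposite multiple of $\bE$ to $\tilde\bE$. Thus $\lambda$
is the analogue of the free parameter of Sklyanin's diagonal solution
\cite{Sk}. Here it is not free: for generic $y$ it takes three values, namely
$\lambda=0$ and one value for each root $x_B$. An ansatz that makes $W$ an
$su(2|2)$ representation, as in \cite{CFGI}, has $\lambda=0$ from the start.

\section{$l$-particle bound state representation}\label{sec:bound}

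The states $|j\rangle_3\otimes\Omega$ are highest, and each spans its weight
space. Hence $R^l$ multiplies them by numbers $f_j$, and we normalize $f_0=1$.
From (\ref{rep}) we find
$\bar\bG^\alpha\bQ_\alpha|j\rangle_3=\bF|j\rangle_3$ and
$\bar\bQ_\alpha\bG^\alpha|j\rangle_3=\bE|j\rangle_3$. The fermionic cross terms
in (\ref{prod}) annihilate $|j\rangle_3\otimes\Omega$, and
$\tilde\bF\Omega=\tilde\bE\Omega=0$. With $\tau_j=2\lambda+\frac l2-1-j$, it
follows that
\begin{align}
\tilde\bF\,|j\rangle_3\otimes\Omega&=(l-1-j)(v+\tau_j)\,|j+1\rangle_3\otimes\Omega\,,\non\\
\tilde\bE\,|j+1\rangle_3\otimes\Omega&=(j+1)(v-\tau_j)\,|j\rangle_3\otimes\Omega\,.
\label{FE}
\end{align}
Since $v$ is odd in $p$, both charges lead to the same recursion, with solution
\begin{equation}\label{fj}
f_j=\prod_{k=1}^{j}\frac{2\lambda+\frac l2-k-v}{2\lambda+\frac l2-k+v}\,.
\end{equation}
The full set of invariance conditions is overdetermined. We first prove that
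it is consistent, and then read off the remaining matrix elements.

\subsection{Existence}

Call a boundary {\it reflecting} if it has an invertible $R^l$ for every $l$.
We use three operations that preserve this property. The first is the usual
dressing \cite{Sk,GZ}, and the second is a version of the projection method of
Frahm and Slavnov \cite{FS}.

\medskip\noindent
(a) {\it If $W$ is reflecting, so is $V_m(q)W$, for any $q$ with finite
nonzero $x^\pm(q)$.}

The linear system for $\check S^{lm}(p,q)$ has a nonzero solution for generic
momenta. Its maximal minors thus vanish identically, so it has a nonzero
solution, meromorphic in $p$, at the given $q$. As in the derivation of
(\ref{lead}), the leading coefficient at $p=0$ intertwines the $su(2|2)$
actions on $V_l$ and on $V_m$ separately. It is therefore invertible. The map
$\check S^{lm}(-p,q)^{-1}\,R^l(p)\,\check S^{lm}(p,q)$ is the required
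intertwiner.

\medskip\noindent
(b) {\it Let $W$ be reflecting, and let $W_1\subset W$ be invariant under all
the charges. If there is no nonzero $\h$-map $W_1\to W/W_1$, then $W_1$ and
$W/W_1$ are reflecting.}

The component $V_l(p)W_1\to V_l(-p)(W/W_1)$ of $R^l$ vanishes by (\ref{lead}).
So $R^l$ is block triangular, and its diagonal blocks are invertible
intertwiners.

\medskip\noindent
(c) {\it Let the boundaries $W(t)$ depend rationally on $t$ and have only
scalar $\h$-endomorphisms. If $W(t)$ is reflecting for infinitely many $t$,
it is reflecting wherever it is defined.}

The maximal minors of the linear system for $R^l$ are rational in $t$, with
coefficients meromorphic in $p$. They have infinitely many zeros in $t$, so
they vanish identically. A nonzero solution thus exists for every $t$, and it
is invertible by (\ref{lead}).

\medskip\noindent
{\bf The singlet.} Palla verified part of the invariance conditions
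numerically \cite{Pa}, so we include a proof. For generic $p$, and also
whenever $|H_l|>l$, $V_l(p)$ is a direct sum of $l$ inequivalent long
quartets. The $j$th consists of the doublet $|j\rangle_\alpha$ at
$\bL=\frac{l-1}2-j$, a top state with $\bL$ larger by $\frac12$, and a bottom
state with $\bL$ smaller by $\frac12$. The numbers (\ref{fj}) with $\lambda=0$
therefore define an invertible $\h$-map $R^l$.

Consider any $su(2)$-invariant operator $D$ that lowers $\bL$ by one and
commutes with the $\bQ_\alpha$. It is fixed by its action on the top states.
It can send the top of quartet $j$ only to the bottom of quartet $j$ or to the
top of quartet $j+1$. The first component is a multiple of $\bQ_3\bQ_4$, and
by (\ref{CW}) it vanishes if $\{\bG^3,[D,\bG^4]\}=0$. The second vanishes if
$D|j\rangle_3=0$, because $\bQ_3$ maps each top state to a nonzero multiple of
the corresponding $|j\rangle_3$.

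The operator $D=R^l\tilde\bF-\tilde\bF R^l$ passes the first test by
(\ref{central}) and the second by (\ref{FE}), so it is zero. The same argument,
with tops and bottoms exchanged, applies to $\tilde\bE$. Hence the singlet is
reflecting.

\medskip\noindent
{\bf Long multiplets with $n=1$.} By (a), $V_1(q)$ is reflecting. It has
$\lambda=0$ and $h=H_1(q)$, so (c) gives all of family II with $n=1$.

For family III, fix either root $x_B$ with $n=1$. For $m\ge2$ take $V_m(q)$
with
\[
x^+(q)=x_B\,,\qquad x^-(q)=\zeta\,,\qquad \kappa(\zeta+1/\zeta)=m-1\,.
\]
Then $v+\frac m2=1$ and $H_m=\pm\sqrt{1+g^2}\pm\sqrt{(m-1)^2+g^2}$. We choose
the root $\zeta$ for which the signs agree, so that $|H_m|>m$. By (\ref{FE}),
$\tilde\bF|0\rangle_3=0$. The above analysis, applied to $\tilde\bF$ and
$\tilde\bE$ themselves, shows that the quartet $j=0$ is invariant. It is
reflecting by (a) and (b), and its labels are those of (\ref{III}).

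As $m$ varies we obtain infinitely many values of $\zeta$. By (c), the Kac
module with the labels (\ref{III}) and with $\mu=1/\zeta$ in (\ref{mu}) is
reflecting for every $\zeta\ne0$.

\medskip\noindent
{\bf From $n$ to $n+1$.} Let $W$ be a reflecting long multiplet. Take a
fundamental magnon whose momentum $q$ satisfies
\begin{equation}\label{root}
P_+(x^+)=0=P_-(1/x^+)\,,\qquad\mbox{that is,}\qquad A_\pm(q)=0\,.
\end{equation}
In $V_1(q)W$ the only state with $\bR_3^{\ 3}=\frac{n+1}2$ is
$\theta_3\otimes\Omega$. Suppose that its labels $(n+1,\lambda,h+H_1(q))$ are
those of a long multiplet $W^*$. Then $V_1(q)W=W^*\oplus N$ under $\h$, with
$\bR_3^{\ 3}\le\frac n2$ on $N$.

We claim that $N$ is invariant under the twisted charges. The span of $N$ and
its images under the eight twisted charges is an $\h$-module. If it were
larger than $N$, it would contain $\theta_3\otimes\Omega$. That state can only
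come from $\bT_\pm\psi$ with $\psi\in N$ of weight $\bR_3^{\ 3}=\frac n2$. Such
a $\psi$ is highest, and $\pi\psi$ is a combination of $w_1$ and $w_2$. So
$\bT_\pm\psi=0$ by (\ref{tpm}) and (\ref{root}), which proves the claim. By (a)
and (b), the quotient $W^*$ is reflecting. Its twisted charges are then
necessarily given by (\ref{mu}).

In family III, (\ref{root}) is solved by $x^+(q)=-x_B$. Then
$x^-(q)=-x_B^*$, where $x_B^*$ is either root of the first equation in
(\ref{III}) with $n+1$ in place of $n$. By (\ref{kin}), $W^*$ has the labels
(\ref{III}) with $x_B^*$ and the same $\zeta$. This works for all but finitely
many $\zeta$, and (c) extends the conclusion to the Kac modules with any
$\zeta\ne0$.

In family II, $P_+(x)=x^2-\sigma_-x/\kappa+\sigma_-/\sigma_+$ is proportional
to $x^2P_-(1/x)$, so either root solves (\ref{root}). As $h\to\infty$ one root
tends to infinity. Taking $x^-(q)$ large as well, we have $q\to0$ and
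$H_1(q)\to1$. Thus $h+H_1(q)$ takes infinitely many values, and (c) applies
again. By induction, all members of families II and III are reflecting.

\medskip\noindent
{\bf Short multiplets.} At $\zeta=-1/x_B$ and $\zeta=x_B$, the reflecting Kac
modules just obtained have $h=0$ and $\lambda=\pm n/2$. Their twisted charges
(\ref{mu}) are polynomials in $\h$, so they preserve every $\h$-submodule. The
two composition factors are inequivalent, so both are reflecting by (b). This
gives all of family I, and completes the proof that (\ref{list}) is sufficient.

\subsection{The boundary $S$-matrix}

Now that $R^l$ is known to exist, we can compute it from
$r(p)\,t_\pm(p)=t_\pm(-p)\,r(p)$. The operators $t_-/\kappa$ and $-t_+/\kappa$
map the span of $|j\rangle_1,|j\rangle_2$ to multiples of $|j\rangle_3$ and
$|j-1\rangle_3$. Their coefficients are the two rows of
\begin{equation}\label{M}
M_j(p)=\begin{pmatrix}(l-j)A_-&B_-\\ jA_+&-B_+\end{pmatrix}.
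\end{equation}
For $0<j<l$ this matrix is generically invertible, because $A_+B_-$ diverges
as $p\to0$ while $A_-B_+$ stays finite. For the states $|j\rangle_4$ we use
\[
\big[(l-j)\,t_+t_-+(l-1-j)\,t_-t_+\big]\,|j\rangle_4
=-l\kappa^2A_+B_-\,|j\rangle_3\,.
\]
We thus obtain
\begin{equation}\label{main}
\boxed{\begin{aligned}
r\,|j\rangle_3&=f_j\,|j\rangle_3\,,\qquad
r\,|j\rangle_4=f_j\,\frac{P_+(x^+)\,P_-(x^-)}{P_+(-x^-)\,P_-(-x^+)}\,|j\rangle_4\,,\\[4pt]
r\,|0\rangle_1&=\frac{A_-(p)}{A_-(-p)}\,|0\rangle_1\,,\qquad
r\,|l\rangle_1=f_{l-1}\,\frac{A_+(p)}{A_+(-p)}\,|l\rangle_1\,,\\[4pt]
r&=M_j(-p)^{-1}\begin{pmatrix}f_j&0\\0&f_{j-1}\end{pmatrix}M_j(p)
\quad\mbox{on }\ |j\rangle_1,\,|j\rangle_2\quad(0<j<l)\,.
\end{aligned}}
\end{equation}
The formula is to be restricted to the image of $\pi$ described in Section
\ref{sec:mult}, and it fixes $R^l$ on all states through (\ref{reduced}) and
$su(1|2)$ invariance. The classification (\ref{list}) and the boundary
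$S$-matrix (\ref{fj}), (\ref{main}) are the main results of this paper. The
relation $R^l(-p)R^l(p)=1$ is evident from (\ref{main}).

For example, a fundamental magnon reflecting from a boundary of family III has
\begin{align}
r_1&=e^{-ip/2}\,\frac{(x^++x_B)(x^+-\zeta)}{(x^--x_B)(x^-+\zeta)}\,,&
r_2&=e^{-3ip/2}\,\frac{(x^++x_B)(1+\zeta x^+)}{(x^--x_B)(1-\zeta x^-)}\,,\non\\
r_3&=1\,,&
r_4&=\frac{(x^++x_B)(x_Bx^-+1)}{(x^--x_B)(x_Bx^+-1)}\,.
\end{align}
For family I with $\lambda=n/2>0$ there are just two channels, with $r_3=1$ and
\begin{equation}
r_1=e^{ip/2}\,\frac{v+n+\frac12}{v-n-\frac12}\,.
\end{equation}

\subsection{Boundary Yang-Baxter equation}

The state $|0\rangle_3\otimes|0\rangle_3$ spans a weight space of
$V_l\otimes V_m$. We normalize $\check S^{lm}$ so that it maps this state to
the corresponding state of $V_m\otimes V_l$.\footnote{Equation (\ref{BYBE}) is
unaffected by a further scalar factor with the parity property
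$S_0^{lm}(p_1,p_2)=S_0^{ml}(-p_2,-p_1)$.} We claim that, for all $l,m$ and
every $W$ in (\ref{list}),
\begin{align}
&\check S^{ml}(-p_2,-p_1)\,R^l(p_1)\,\check S^{lm}(p_1,-p_2)\,R^m(p_2)\non\\
&\qquad=R^m(p_2)\,\check S^{ml}(p_2,-p_1)\,R^l(p_1)\,\check S^{lm}(p_1,p_2)\,,
\label{BYBE}
\end{align}
where each $R$ acts on $W$ and the particle next to it. Both sides are
intertwiners
\[
V_l(p_1)V_m(p_2)W\to V_l(-p_1)V_m(-p_2)W\,,
\]
and both fix $|0\rangle_3\otimes|0\rangle_3\otimes\Omega$. Following the
standard strategy \cite{DM}, it suffices to show that such an intertwiner is
unique.

Restrict to a generic line through $p_1=p_2=0$. Along it $v_2/v_1$ tends to a
finite number $t\ne0,\pm1$. Suppose that the two sides differ on this line,
and let $X$ be the leading coefficient of their difference, multiplied by
$\Sigma\otimes\Sigma\otimes1$. As before, $X$ commutes with $\h$ and with
$\bE_1+t\,\bE_2$ and $\bF_1+t\,\bF_2$, where subscripts label the particles.
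Taking commutators, it also commutes with
\[
\bL_1+t^2\,\bL_2\,,\qquad \bE_1+t^3\,\bE_2\,,\qquad \bF_1+t^3\,\bF_2\,.
\]
Since $t^3\ne t$, it commutes with $\bE_1,\bF_1,\bE_2,\bF_2$ separately.
Further commutators with $\h$ give $su(2|2)$ on each particle, and by
subtraction we get $\h$ on $W$ alone. All three factors are irreducible, so
$X$ is a scalar. But $X$ annihilates
$|0\rangle_3\otimes|0\rangle_3\otimes\Omega$, so $X=0$, a contradiction. Thus
(\ref{BYBE}) holds on all generic lines, and hence identically.

\subsection{The $Y=0$ and $Z=0$ branes}

For the singlet we have $\lambda=0$, and (\ref{fj}) is Palla's product
\cite{Pa}. For $l=2$ it reads $f_1=-f_0$, which is the relation that Ahn and
Nepomechie derived from Yangian symmetry.

Now take family III with $n=1$ and $x_B=i(1+\sqrt{1+g^2})/g$, so that
\[
y=\tfrac12\sqrt{1+g^2}+\kappa\zeta\,.
\]
As $\zeta\to0$ the constants $\lambda$ and $h$ diverge, but the $su(1|2)$
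multiplet stays long. Moreover $f_j\to1$, the polynomials $\zeta P_\pm$ have
nonzero limits, and
\[
\zeta^2\det M_j\to l\,ad\,\Big(1+\frac{x_B}{x^+}\Big)\Big(1+\frac1{x_Bx^-}\Big)\,.
\]
Hence $R^l$ has a finite limit. Since $2\lambda\zeta\to\kappa$, we find from
(\ref{prod}) and (\ref{mu}) that
\begin{equation}\label{limit}
\frac{\zeta}{\kappa}\,\tilde\bF\to\bF\otimes1+1\otimes\frac{\bQ_3\bQ_4}{\kappa}\,,\qquad
-\frac{\zeta}{\kappa}\,\tilde\bE\to\bE\otimes1+1\otimes\frac{\bG^3\bG^4}{\kappa}\,.
\end{equation}
At $\zeta=0$ the supercharges act on $W$ as in (\ref{rep}) with $l=1$, with
parameters obeying
\[
a_Bd_B=-\kappa x_B\,,\qquad b_Bc_B=\kappa/x_B\,,\qquad a_Bb_B=-c_Bd_B=\kappa\,.
\]
The two boundary operators in (\ref{limit}) are then just $w_2\partial_1$ and
$w_1\partial_2$. So the broken $su(2)$ is restored, and the limit of $R^l$ is
invariant under all of $su(2|2)$. The boundary becomes a fundamental multiplet
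of energy $\sqrt{1+g^2}$, which is that of the $Z=0$ brane. For $l=1$ this
symmetry determines the matrix \cite{HM}, so the limit is the $Z=0$ boundary
$S$-matrix.

Let $\zeta$ move along the imaginary axis from $0$ to $-1/x_B$. Then $y$
decreases to the unitarity bound $y=\frac12$. At the end point the quartet
becomes reducible, with a triplet and a singlet as composition factors. By
(b), the singlet block of $R^l$ is the $Y=0$ boundary $S$-matrix, up to a
scalar factor. The two giant graviton branes thus lie at the ends of a path of
integrable boundaries.

Finally, at $\zeta=-i$ family III meets family II, with
$h=g+\sqrt{n^2+g^2}$ for one choice of $x_B$. These are the quantum numbers
of the boundary bound states of the ABJM Wilson line found in \cite{CFGI},
whose coupling and energy are our $g/2$ and $h/2$. Formula (\ref{main}) with
$l=1$ gives the matrix part of magnon reflection from this whole tower.

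\section{Discussion}\label{sec:disc}

We have found all irreducible $su(1|2)$ boundary multiplets that are
compatible with the Yangian symmetry of the $Y=0$ brane, together with their
boundary $S$-matrices for all $l$-particle bound states. Every
finite-dimensional irreducible representation of $su(1|2)$ occurs: a short one
in exactly one way, and a generic long one in three ways.

Our classification assumes Yangian symmetry and an irreducible boundary. It
does not cover all $su(1|2)$-invariant solutions of the BYBE. We have also not
solved the crossing equations for the scalar factors, nor identified branes or
defects that realize families I and III beyond the special points described
above. It would be especially interesting to find a boundary interaction for
the open string that moves $\zeta$ away from the $Z=0$ point.

\appendix
\section{Details of the calculations}

\subsection{The twisted charges}

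We derive (\ref{central}) and (\ref{tpm}). On $W$, with
$\tilde\bF=\mu_-\bQ_3\bQ_4$, the algebra (\ref{alg}) gives
\begin{equation}\label{CW}
\bT_-=\mu_-\big[(\bR_4^{\ 4}+\bY)\,\bQ_3-\bQ_4\bR_3^{\ 4}\big]\,,\qquad
\tilde\bC^\dagger\Omega=\bT_-\bG^3\Omega=-\mu_-\sigma_+\sigma_-\,\Omega\,.
\end{equation}
The commutator of $2\,\bF\otimes\bL-\bar\bG^\alpha\otimes\bQ_\alpha$ with
$\bG^4\otimes1+1\otimes\bG^4$ is
\[
Z=\bar\bG^4\otimes(\bL-\tfrac12\bH+\bR_3^{\ 3})+\bF\otimes\bG^4
-\bC^\dagger\otimes\bQ_3-\bar\bG^3\otimes\bR_3^{\ 4}\,.
\]
Let $Z_0$ be the operator on $V_l$ obtained by replacing $\otimes$ with the
operator product. By (\ref{twisted}) and (\ref{prod}), on $V_l(p)W$ we have
\begin{equation}\label{Tfull}
U^{-1}\bT_-=(v\,\bar\bG^4+\tfrac12Z_0)\otimes1+1\otimes\bT_-+Z\,.
\end{equation}
The anticommutator of $Z$ with $\bG^3\otimes1+1\otimes\bG^3$ is
$-\bC^\dagger\otimes\bH$. Hence
\begin{equation}\label{Cfull}
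U^{-2}\,\tilde\bC^\dagger=(v-\tfrac12H_l-h)\,l\,cd-\mu_-\sigma_+\sigma_-\,.
\end{equation}
From (\ref{kin}), $v\mp\frac12H_l=-\kappa(x^\mp+1/x^\pm)$, and therefore
\[
U^2(v-\tfrac12H_l)\,l\,cd=U^{-2}(v+\tfrac12H_l)\,l\,ab=\kappa H_l\,.
\]
This gives the first line of (\ref{central}).

Now apply (\ref{Tfull}) to a highest state $\psi$. For
$\bJ=\bQ_3,\bG^4,\bR_3^{\ 4}$ we may replace $(1\otimes\bJ)\psi$ by
$-(\bJ\otimes1)\psi$. Also $\pi(1\otimes\bQ_4)=0$, while on $\Omega$ we have
$\bL-\frac12\bH+\bR_3^{\ 3}=\rho_-$ and $\bR_4^{\ 4}+\bY=-\sigma_+$. Thus
\begin{align*}
U^{-1}t_-={}&(v+\rho_-)\,\bar\bG^4+\mu_-\sigma_+\bQ_3
+\tfrac12\big[\bC^\dagger\bQ_3-\tfrac12\bH\,\bar\bG^4\big]\\
&+\tfrac12\big[\bar\bG^4(\bL+\bR_3^{\ 3})-\bF\bG^4+\bar\bG^3\bR_3^{\ 4}\big]\,.
\end{align*}
We insert $\bar\bG^4=c\,\theta_3\partial_1+d\,w_2\partial_4$ and
$\bar\bG^3=d\,w_2\partial_3-c\,\theta_4\partial_1$. Each square bracket then
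equals $\frac l2(c\,\theta_3\partial_1-d\,w_2\partial_4)$. For the first this
follows from $ad-bc=1$. In the second, the four number operators add up to the
degree $l$. Therefore
\begin{align}
U^{-1}t_-={}&\big[(v+\tfrac l2+\rho_-)\,c+\mu_-\sigma_+a\big]\,\theta_3\partial_1\non\\
&+\big[(v-\tfrac l2+\rho_-)\,d+\mu_-\sigma_+b\big]\,w_2\partial_4\,.\label{tminus}
\end{align}

For the other charges we use the automorphism of $su(2|2)$ that fixes
$\bR_\alpha^{\ \beta}$ and acts as
\[
\bL\to-\bL\,,\quad \bH\to-\bH\,,\quad \bE\leftrightarrow-\bF\,,\quad
\bQ_3\leftrightarrow\bG^4\,,\quad \bQ_4\leftrightarrow-\bG^3\,,\quad
\bC\leftrightarrow\bC^\dagger\,.
\]
It exchanges $\tilde\bF$ with $-\tilde\bE$, $\bT_-$ with $\bT_+$, and
$\tilde\bC^\dagger$ with $\tilde\bC$. In (\ref{Cfull}) and (\ref{tminus}) it
amounts to
\begin{gather*}
(w_1,w_2)\to(w_2,-w_1)\,,\qquad (a,b,c,d)\to(-c,-d,a,b)\,,\qquad U\to U^{-1}\,,\\
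(\lambda,h,H_l)\to(-\lambda,-h,-H_l)\,,\qquad \mu_-\to\mu_+\,,
\end{gather*}
at fixed $v$. This gives the second line of (\ref{central}), and
\begin{align}
U\,t_+={}&\big[(v+\tfrac l2+\rho_+)\,a-\mu_+\sigma_-c\big]\,\theta_3\partial_2\non\\
&-\big[(v-\tfrac l2+\rho_+)\,b-\mu_+\sigma_-d\big]\,w_1\partial_4\,.\label{tplus}
\end{align}
Substituting $\mu_\pm=\mu$, $c=-a/x^+$, $b=-d/x^-$ and (\ref{kin}) into
(\ref{tminus}) and (\ref{tplus}), we obtain (\ref{tpm})--(\ref{P}).

\subsection{The factorization (\ref{factor})}

Put $\beta=1-\mu s_+$, $\delta=\mu^2-\xi\mu+1$ and $\hat P(x)=x^2P_-(1/x)$. By
(\ref{P}) and (\ref{xi}),
\[
P_+(x)=x^2+(s_-+\xi)\,x+1+\mu s_-\,,\qquad \hat P(x)=1+\beta\,(x^2+s_-x)\,.
\]
Comparing coefficients, we find
\begin{align*}
\beta\,P_+(x)&=\hat P(x)+\xi\,(\beta x-\mu)\,,\\
\beta\,(x+\mu-\xi)\,P_+(x)&=(x+\mu)\,\hat P(x)-\xi\delta\,(1+s_+x)\,.
\end{align*}
The square bracket in $\Gamma$ equals $\delta-(x+\mu-\xi)(z+\mu)$. Hence
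\[
\beta\,\Gamma(x,z)=\big[\delta-(x+\mu)(z+\mu)\big]\hat P(x)\hat P(z)
+\xi\delta\,(x+z+s_+xz)\,\hat P(z)\,.
\]
The first term is symmetric, and $\hat P(z)-\hat P(x)=\beta(z-x)(x+z+s_-)$.
This proves (\ref{factor}) for $\beta\ne0$. Both sides are polynomials in
$\mu$ and $s_\pm$, so it also holds for $\beta=0$.

\begin{thebibliography}{99}
\bibitem{Be2} N. Beisert, ``The S-matrix of AdS/CFT and Yangian symmetry,''
arXiv:0704.0400.
\bibitem{Be1} N. Beisert, ``The $su(2|2)$ dynamic S-matrix,''
arXiv:hep-th/0511082.
\bibitem{AFZ} G. Arutyunov, S. Frolov and M. Zamaklar, ``The
Zamolodchikov-Faddeev algebra for $AdS_5\times S^5$ superstring,''
arXiv:hep-th/0612229.
\bibitem{AF} G. Arutyunov and S. Frolov, ``The S-matrix of string bound
states,'' arXiv:0803.4323.
\bibitem{dL} M. de Leeuw, ``Bound states, Yangian symmetry and classical
r-matrix for the $AdS_5\times S^5$ superstring,'' arXiv:0804.1047.
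\bibitem{AdLT} G. Arutyunov, M. de Leeuw and A. Torrielli, ``The bound state
S-matrix for $AdS_5\times S^5$ superstring,'' Nucl. Phys. B {\bf 819} (2009)
319, arXiv:0902.0183.
\bibitem{AN} C. Ahn and R.I. Nepomechie, ``Yangian symmetry and bound states in
AdS/CFT boundary scattering,'' JHEP {\bf 05} (2010) 016, arXiv:1003.3361.
\bibitem{HM} D.M. Hofman and J.M. Maldacena, ``Reflecting magnons,''
arXiv:0708.2272.
\bibitem{MR} N. MacKay and V. Regelskis, ``Yangian symmetry of the $Y=0$
maximal giant graviton,'' arXiv:1010.3761.
\bibitem{DMS} G.W. Delius, N.J. MacKay and B.J. Short, ``Boundary remnant of
Yangian symmetry and the structure of rational reflection matrices,''
arXiv:hep-th/0109115.
\bibitem{Pa} L. Palla, ``Yangian symmetry of boundary scattering in AdS/CFT and
the explicit form of bound state reflection matrices,'' arXiv:1102.0122.
\bibitem{NP} R.I. Nepomechie and R.A. Pimenta, ``Fusion for AdS/CFT boundary
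S-matrices,'' arXiv:1509.02426.
\bibitem{BL} N. Beisert and D. Lu\v{c}i\'c, ``Reflection matrices by
contraction and reduction,'' arXiv:2611.37542.
\bibitem{MR2} N. MacKay and V. Regelskis, ``Reflection algebra, Yangian
symmetry and bound-states in AdS/CFT,'' arXiv:1101.6062.
\bibitem{dLR} M. de Leeuw and V. Regelskis, ``Integrable boundaries in AdS/CFT:
revisiting the $Z=0$ giant graviton and D7-brane,'' arXiv:1206.4704.
\bibitem{CFGI} D.H. Correa, M.G. Ferro, V.I. Giraldo-Rivera and N.A. Ivanovich,
``Boundary bound states and integrable Wilson loops in ABJM,''
arXiv:2602.09195.
\bibitem{SNR} M. Scheunert, W. Nahm and V. Rittenberg, ``Irreducible
representations of the $osp(2,1)$ and $spl(2,1)$ graded Lie algebras,''
J. Math. Phys. {\bf 18} (1977) 155; M. Marcu, ``The representations of
$spl(2,1)$,'' J. Math. Phys. {\bf 21} (1980) 1277.
\bibitem{Kac} V.G. Kac, ``Representations of classical Lie superalgebras,''
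Lecture Notes in Math. {\bf 676} (1978) 597.
\bibitem{Sk} E.K. Sklyanin, ``Boundary conditions for integrable quantum
systems,'' J. Phys. A {\bf 21} (1988) 2375.
\bibitem{GZ} S. Ghoshal and A.B. Zamolodchikov, ``Boundary S-matrix and
boundary state in two-dimensional integrable quantum field theory,''
arXiv:hep-th/9306002.
\bibitem{FS} H. Frahm and N.A. Slavnov, ``New solutions to the reflection
equation and the projecting method,'' arXiv:cond-mat/9810312.
\bibitem{DM} G.W. Delius and N.J. MacKay, ``Quantum group symmetry in
sine-Gordon and affine Toda field theories on the half-line,''
arXiv:hep-th/0112023.
\end{thebibliography}

\end{document}
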